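\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\nn}{\mathfrak n}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{Global in time solution to the $k$--$\omega$ and Kolmogorov's\\ two-equation models of turbulence\\ and its partial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
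We prove the existence of a global in time weak solution to the standard $k$--$\omega$ model of turbulence, with its calibrated constants, for large finite energy data in a three dimensional periodic box. The solution is H\"older continuous outside a closed set of parabolic dimension at most three, and it coincides with the regular solution as long as the latter exists. Without molecular viscosity it becomes regular after a finite time and obeys the power laws of decaying turbulence. The results also cover Kolmogorov's two-equation model. We first construct a solution with defect measures. Next, we prove its partial regularity and use it to remove the defect from the equation for $\omega$.
\end{abstract}

\noindent Keywords: $k$--$\omega$ model, Kolmogorov's two-equation model of turbulence, global weak solution, partial regularity, weak--strong uniqueness.

\section{Introduction}

We begin by recalling the models. Turbulent flows of practical interest are usually computed from the averaged Navier--Stokes equations, in which the fluctuations are represented by an eddy viscosity (see \cite{WilB}). In a two-equation model this viscosity is determined by two additional unknowns. Here they are the turbulent kinetic energy $b$, which engineers denote by $k$, and the dissipation rate $\om$. Together with the mean velocity $v$ and the pressure $p$ they satisfy
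\begin{gather}
\pt v+\divv(v\otimes v)-\divv(a_0D(v))=-\nabla p,\qquad \divv v=0,\label{ev}\\
\pt\om+\divv(\om v)-\divv(a_1\nabla\om)=-\kappa_2\om^2+\alpha\kappa_4|D(v)|^2,\label{eo}\\
\pt b+\divv(bv)-\divv(a_3\nabla b)=-b\om+\kappa_4\mu|D(v)|^2,\label{eb}
\end{gather}
where $D(v)$ is the symmetric gradient and
\[
\mu=\frac b\om,\qquad a_0=2\nu+\nu_0\mu,\qquad a_1=\nu+\kappa_1\mu,\qquad a_3=\nu+\kappa_3\mu .
\]
The constants $\nu_0,\kappa_1,\dots,\kappa_4$ are positive, while $\alpha$ and the molecular viscosity $\nu$ are nonnegative.

For $\alpha=\nu=0$ this is the model of Kolmogorov \cite{Kol,Spal}, who took $\kappa_2=\frac7{11}$. The model used in applications is that of Wilcox \cite{Wil}, and it contains the production term in (\ref{eo}). If his variable $\om$ is multiplied by his constant $\beta^*=\frac9{100}$, then the standard $k$--$\om$ model becomes (\ref{ev})--(\ref{eb}) with
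\begin{equation}\label{wil}
\alpha=\tfrac59,\qquad \kappa_2=\tfrac56,\qquad \kappa_1=\kappa_3=\tfrac9{200},\qquad \nu_0=\kappa_4=\tfrac9{50}.
\end{equation}

Let us turn to the mathematical results. Those known to us for (\ref{ev})--(\ref{eb}) concern $\alpha=0$. Bul\'\i\v cek and M\'alek \cite{BuM} constructed global weak solutions in bounded domains. They replaced (\ref{eb}) by an inequality together with the balance of total energy. Mielke and Naumann \cite{MiNa} constructed global periodic solutions, for which (\ref{eb}) holds up to a nonnegative measure. Kosewski and Kubica obtained regular solutions locally in time \cite{KK1}, and globally for small data \cite{KK2}; see also \cite{Kos}. Local solutions with vanishing $b$ are studied in \cite{CFS,FG}. These works leave open whether a weak solution is regular anywhere, where the measure may be located, and whether a weak solution agrees with the regular one. For the related $k$--$\ep$ model there are local and perturbative results \cite{BG,Mat}, and results for modified systems \cite{GO,LM}. Partial regularity of the velocity for the Navier--Stokes--Fourier system with linear heat conduction is studied in \cite{Con}.

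We know of no global existence theorem for large data when $\alpha>0$. The production term creates two difficulties. First, $\om$ is no longer bounded from above, and both \cite{BuM} and \cite{MiNa} depend on this bound. Second, (\ref{eo}) now contains a merely integrable term, which cannot be eliminated by passing to the total energy. Thus one has to prove the strong convergence of velocity gradients in $L^2$.

We deal with the first difficulty by means of an invariant region of the form $\om\le Cb^\alpha$ and a concave entropy depending on both scalars. We deal with the second by proving partial regularity \emph{before} the limit equations are identified. The gradients converge strongly on the regular set, and the growth of the eddy viscosity prevents their concentration on the singular set. The same regularity theory yields weak--strong uniqueness and eventual regularity. As far as we know, these three regularity statements are new for Kolmogorov's model too. We do not prove that the singular set is empty, and we do not exclude a defect in (\ref{eb}) carried by this set.

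The general tools are classical. We use invariant regions \cite{CCS}, estimates for integrable data \cite{BoG}, the compactness proof \cite{LS,Lin} of the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, and the methods of De Giorgi and Moser \cite{LSU,Mos}. Combinations of the two scalars chosen to obtain a favourable sign appear, for the $k$--$\ep$ model, in \cite{LM}.

\section{Notation and main result}

We identify $\Om=\prod_{i=1}^3(0,L_i)$ with a torus, extend functions periodically, and write $\Om^T=\Om\times(0,T)$ and $U=(\om,b)$. We assume that
\begin{equation}\label{H}
0\le\alpha\le\tfrac45,\qquad \alpha\le\kappa_2,\qquad\text{and}\qquad \kappa_1=\kappa_3\ \text{ if }\ \alpha>0 .
\end{equation}
This holds for (\ref{wil}), and it puts no restriction on Kolmogorov's model. The initial velocity $v_0\in L^2(\Om)$ is solenoidal and has zero mean. The scalar data satisfy
\begin{equation}\label{data}
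b_0\in L^1(\Om),\qquad b_0\ge b_{\min},\qquad \om_{\min}\le\om_0\le\om_{\max}(b_0/b_{\min})^\alpha
\end{equation}
for some $b_{\min}>0$ and $0<\om_{\min}\le\om_{\max}$. In particular, all positive continuous $\om_0,b_0$ are allowed. As in \cite{KK1} we put
\[
\om^t_{\min}=\frac{\om_{\min}}{1+\kappa_2\om_{\min}t},\qquad
\om^t_{\max}=\frac{\om_{\max}}{1+\kappa_2\om_{\max}t},\qquad
b^t_{\min}=\frac{b_{\min}}{(1+\kappa_2\om_{\max}t)^{1/\kappa_2}} .
\]
We introduce the convex sets
\[
\RR_t=\big\{(\om,b):\ b\ge b^t_{\min},\ \ \om^t_{\min}\le\om\le\om^t_{\max}(b/b^t_{\min})^\alpha\big\}.
\]

Let $F(U)=b^{19/20}\om^{\vartheta}$, where $\vartheta=\frac1{40}$ if $\alpha>0$ and $\vartheta=0$ if $\alpha=0$. This function is concave. We set
\[
\Gamma_F=-\mu F''(U)(\nabla U,\nabla U),\qquad
\Gamma=\Gamma_F+\frac{\mu|\nabla U|^2}{b\ln^2(3+b)} .
\]
By an \emph{entropy} we mean either $G=-F$, or a convex $C^2$ function of $\om$ alone or of $b$ alone with bounded derivative. We write $a_G=a_1$ if $G$ depends on $\om$ alone, and $a_G=a_3$ otherwise.

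\begin{defi}\label{def}
A \emph{generalized solution} consists of functions $v,p,\om,b$ and Radon measures $\mm,\ff$ on $\Om\times[0,\infty)$ with the following properties. We have $U(x,t)\in\RR_t$ a.e., the pressure has zero mean, and for every $T>0$
\begin{gather*}
v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad b\in L^\infty(0,T;L^1),\qquad p\in L^{13/9}(\Om^T),\\
\nabla U,\ \Gamma,\ \mu b^{97/60}\in L^1(\Om^T),\\
\mm\ge\mu|D(v)|^2,\qquad |D(v)|^2\le\ff\le C_T\,\mm\quad\text{on }\Om\times[0,T].
\end{gather*}
Moreover, (\ref{ev}) and the relations
\begin{gather}
\pt\om+\divv(\om v-a_1\nabla\om)=-\kappa_2\om^2+\alpha\kappa_4\ff,\label{go}\\
\pt b+\divv(bv-a_3\nabla b)=-b\om+\kappa_4\mm,\label{gb}\\
\pt\tfrac12|v|^2+\divv\big((\tfrac12|v|^2+p)v-a_0D(v)v\big)+2\nu\ff+\nu_0\mm=0,\label{le}\\
\begin{split}
&\pt G+\divv(Gv-a_G\nabla G)+a_GG''(\nabla U,\nabla U)\\
&\qquad\le-\kappa_2\om^2\partial_\om G-b\om\,\partial_bG
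+\alpha\kappa_4\sup(\partial_\om G)_+\,\ff+\kappa_4\sup(\partial_bG)_+\,\mm
\end{split}\label{ent}
\end{gather}
hold for all entropies $G=G(U)$ in the sense of distributions on $\Om\times[0,\infty)$, with the initial terms given by $v_0,\om_0,b_0$.

A \emph{suitable weak solution} is a generalized solution with $\ff=|D(v)|^2$.
\end{defi}

Thus a suitable weak solution satisfies (\ref{ev}) and (\ref{eo}) exactly, and (\ref{eb}) with the sign $\ge$. For $E=\frac12|v|^2+\frac{\nu_0}{\kappa_4}b$ it also satisfies
\[
\pt E+\divv\Big((E+p)v-a_0D(v)v-\frac{\nu_0}{\kappa_4}a_3\nabla b\Big)+2\nu|D(v)|^2+\frac{\nu_0}{\kappa_4}b\om=0 .
\]
No measure appears in these relations. They form the notion of solution used in \cite{BuM}, to which we have added (\ref{ent}).

For $z=(x,t)$ we write $Q_r(z)=B_r(x)\times(t-r^2,t)$ and $Q_r^*(z)=B_r(x)\times(t-r^2,t+r^2)$. By $\PP^d$ we denote the Hausdorff measure built from the cylinders $Q_r^*$, so that space-time has dimension five. A point of $\Om\times(0,\infty)$ is \emph{regular} if $v,\om,b$ are H\"older continuous in a neighbourhood of it. The remaining points form a relatively closed set $\Sigma$. Finally, $\mathcal X(T)$ is the class of regular solutions from \cite{KK1}: triples with components in $L^2(0,T;H^3)\cap H^1(0,T;H^1)$, whose scalar components are bounded away from zero.

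\begin{theorem}\label{main}
Assume (\ref{H}), and let $v_0,\om_0,b_0$ be as above.
\begin{enumerate}
\item[(a)] There exists a suitable weak solution on $\Om\times(0,\infty)$.
\end{enumerate}
Every suitable weak solution has the following properties.
\begin{enumerate}
\item[(b)] $\PP^d(\Sigma)=0$ for all $d>3$, and (\ref{eb}) holds as an equality outside $\Sigma$. For $\PP^3$-almost every $z\in\Sigma$ we have $\essinf_{Q_r^*(z)}b\to\infty$ as $r\to0$.
\item[(c)] If (\ref{ev})--(\ref{eb}) has a solution in $\mathcal X(T)$ with the same data, then the two solutions coincide in $\Om^T$.
\item[(d)] If $\nu=0$ and $\kappa_2>\frac12$, then $\Sigma\subset\Om\times(0,T_0]$ for some finite $T_0$. Moreover, there is a constant $b_\infty>0$ such that, uniformly in $x$,
\[
\kappa_2\,t\,\om(x,t)\to1,\qquad t^{1/\kappa_2}\,b(x,t)\to b_\infty\qquad\text{as }t\to\infty .
\]
\end{enumerate}
\end{theorem}

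The constants of both Wilcox and Kolmogorov satisfy $\kappa_2>\frac12$. They give $b\sim t^{-6/5}$ and $b\sim t^{-11/7}$, respectively.

In the next section we construct a generalized solution as a limit of regularized problems. Then we prove (b) for all generalized solutions. From this we deduce that the limit is suitable, which is (a). The statements (c) and (d) follow from the local regularity criterion obtained along the way.

\section{Proof of the main result}

We first collect some elementary inequalities. On a bounded time interval, $U\in\RR_t$ implies
\begin{equation}\label{S1}
b\ge c,\qquad c\le\om\le Cb^\alpha,\qquad cb^{1-\alpha}\le\mu\le Cb,\qquad c\mu\le a_i\le C\mu .
\end{equation}
Since $\alpha\le\frac45$, it follows that
\begin{equation}\label{S2}
\mu^{13/5}+b^{9/5}+b\om+\om^2\le C\mu b^{8/5},\qquad (\mu b^{8/5})^{157/156}\le C\mu b^{97/60}.
\end{equation}
With $s=\frac{19}{20}$, the Cauchy--Schwarz inequality gives
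\begin{align*}
\Gamma_F&=\mu F\big(s|\nabla\ln b|^2+\vartheta|\nabla\ln\om|^2-|s\nabla\ln b+\vartheta\nabla\ln\om|^2\big)\\
&\ge(1-s-\vartheta)\,\mu F\big(s|\nabla\ln b|^2+\vartheta|\nabla\ln\om|^2\big).
\end{align*}
Let $u=(\mu F)^{1/2}$ if $\alpha>0$, and $u=(bF)^{1/2}$ if $\alpha=0$. In both cases
\begin{equation}\label{S3}
\begin{gathered}
c\mu b^{19/20}\le u^2\le C\mu F,\qquad u+F\le Cb,\\
|\nabla u|^2+u^2|\nabla\ln b|^2\le C\Gamma_F,\qquad \mu|\nabla F|\le C(\mu F)^{1/2}\Gamma_F^{1/2}.
\end{gathered}
\end{equation}
As $\frac{97}{60}=\frac{19}{20}+\frac23$, H\"older's inequality yields, for every measurable set $B$,
\begin{equation}\label{S4}
\int_B\mu b^{97/60}\,dx\le C\|u\|_{L^6(B)}^2\|b\|_{L^1(B)}^{2/3}.
\end{equation}

\medskip\noindent\textbf{The approximate problem.}
Let $J_n$ be the spatial convolution with a nonnegative mollifier of radius $1/n$. For large integers $n,k$ we put $\mu^{(n)}=\min\{\mu,n\}$ and $H=J_k(\mu^{(n)}|D(v)|^2)$. In $\Om\times(0,n)$ we consider
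\begin{gather}
\pt v+\divv(v\otimes J_nv)-\divv\big((2\nu+\nu_0\mu^{(n)})D(v)\big)=-\nabla p,\qquad\divv v=0,\label{av}\\
\pt\om+\divv(\om J_nv-a_1\nabla\om)=-\kappa_2\om^2+\alpha\kappa_4H\om/b=:R_\om,\label{ao}\\
\pt b+\divv(bJ_nv-a_3\nabla b)=-b\om+\kappa_4H=:R_b .\label{ab}
\end{gather}
The data are $v_0$, $b_0^n=\min\{b_0,n\}$ and $\om_0^n=\min\{\om_0,\om_{\max}(b_0^n/b_{\min})^\alpha\}$.

\begin{lem}\label{lapp}
This problem has a weak solution with $v,U\in L^2(0,n;H^1)$, such that $U$ is bounded and $U(x,t)\in\RR_t$.
\end{lem}

\begin{proof}
Let $M=n+\kappa_4\|J_k\|_{L^1\to L^\infty}\|v_0\|_2^2/(2\nu_0)$. The functions $\tilde U$ with $\tilde U(x,t)\in\RR_t$ and $\tilde b\le M$ form a closed convex set $\mathcal K\subset L^2(\Om\times(0,n))$. Given $\tilde U\in\mathcal K$, we replace $\mu$ by $\tilde\mu=\tilde b/\tilde\om$ in the diffusion coefficients and in $H$.

Then (\ref{av}) is Leray's regularization with a bounded, uniformly positive viscosity. It has a unique solution, which satisfies the global and local energy equalities. Testing the difference of two such equations by the difference of the solutions, we see that
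\begin{equation}\label{cont}
\tilde\mu_j\to\tilde\mu\ \text{ a.e. and }\ \tilde\mu_j\ge c\qquad\Longrightarrow\qquad v_j\to v\ \text{ in }L^2(0,n;H^1).
\end{equation}

Put $K(t)=\om^t_{\max}(b^t_{\min})^{-\alpha}$, so that $K'=-(\kappa_2-\alpha)\om^t_{\max}K$. Let $b^*$ be the point of $[b^t_{\min},M]$ nearest to $b$, and let $\om^*$ be the point of $[\om^t_{\min},K(b^*)^\alpha]$ nearest to $\om$. We solve (\ref{ao}), (\ref{ab}) with $R_\om,R_b$ evaluated at $(\om^*,b^*)$. These nonlinearities are Lipschitz, with a constant integrable in time. Hence there is a unique bounded solution $U$.

We claim that $U\in\mathcal K$. From $R_b\le\kappa_4H$ we get $b\le M$. Where $b<b^t_{\min}$ we have $R_b\ge-b^t_{\min}\om^t_{\max}=\frac d{dt}b^t_{\min}$, so the weak maximum principle gives $b\ge b^t_{\min}$. In the same way $\om\ge\om^t_{\min}$. Finally, let $y=\om-Kb^\alpha$. Recall that $b^\alpha$ is concave and that $a_1=a_3$ if $\alpha>0$. Therefore
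\[
\pt y+\divv(yJ_nv-a_1\nabla y)\le R_\om-\alpha Kb^{\alpha-1}R_b-K'b^\alpha .
\]
Where $y>0$ we have $\om^*=Kb^\alpha\ge\om^t_{\max}$. There the two terms containing $H$ cancel, and the right-hand side equals $-(\kappa_2-\alpha)\om^*(\om^*-\om^t_{\max})\le0$. Testing by $y_+$ we obtain $y\le0$.

Thus $U\in\mathcal K$ and the truncation is inactive. The map $\tilde U\mapsto U$ is compact by the Aubin--Lions lemma. It is continuous by (\ref{cont}) and uniqueness. Schauder's theorem gives a fixed point.
\end{proof}

For these solutions and every entropy $G$ the chain rule gives
\begin{equation}\label{chain}
\pt G+\divv(GJ_nv-a_G\nabla G)+a_GG''(\nabla U,\nabla U)=R_\om\partial_\om G+R_b\partial_bG .
\end{equation}

\begin{lem}\label{lest}
For every $T$ there is $C$, independent of $k$ and of large $n$, such that
\[
\esssup_{t<T}\big(\|v\|_2^2+\|b\|_1\big)+\iint_{\Om^T}\big(|\nabla v|^2+H+\Gamma+\mu b^{97/60}\big)\le C .
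\]
\end{lem}

\begin{proof}
The energy equality and Korn's inequality bound $v$, $\nabla v$ and $H$. Integrating (\ref{ab}) we bound $\sup_t\|b\|_1$ and $\iint b\om$.

Next we integrate (\ref{chain}) for $G=-F$, $G=g(b)$ and $G=g(\om)$, where $g(0)=0$ and $g'(w)=-1/\ln(3+w)$. These entropies are nonincreasing, so the terms with $H$ may be dropped. Moreover $|G|\le Cb$, and the remaining terms on the right-hand side are at most $Cb\om$. Since $g''(w)=(3+w)^{-1}\ln^{-2}(3+w)$ and $\om\le Cb$, this bounds $\iint\Gamma$. By (\ref{S3}), $u$ is bounded in $L^2(0,T;H^1)$, and (\ref{S4}) finishes the proof.
\end{proof}

\medskip\noindent\textbf{The limit.}
By Lemma~\ref{lest}, $v$ is bounded in $L^{10/3}(\Om^T)$, and the four terms on the left of the first inequality in (\ref{S2}) are bounded in $L^{157/156}(\Om^T)$. The stress is at most $C\mu^{1/2}$ times a function bounded in $L^2$, so it is bounded in $L^q$ for some $q\in(\frac{13}9,\frac53)$. By the Calder\'on--Zygmund inequality the same is true of $p$. Further,
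\begin{equation}\label{flux}
\mu|\nabla U|+\mu|\nabla F|\le C\,\Gamma^{1/2}(\mu b^{8/5})^{1/2}.
\end{equation}
Since $\frac9{13}+\frac3{10}<1$, every flux and every sink in Definition~\ref{def} is bounded in some $L^{1+\ep}$. By the Aubin--Lions--Simon lemma \cite{Sim}, the approximate $v$ and $U$ are precompact in $L^1(\Om^T)$.

For fixed $n$, let $k\to\infty$ along a subsequence on which $U$ converges a.e. By (\ref{cont}), $\mu^{(n)}|D(v)|^2$ converges in $L^1$. Hence we can choose $k=k(n)$ so that the corresponding solution, denoted by the index $n$, satisfies
\[
\big\|H_n-\mu_n^{(n)}|D(v_n)|^2\big\|_{L^1(\Om\times(0,n))}\le1/n .
\]
As $0\le1-\mu^{(n)}/\mu\le\mu^{(n)}/n$, this also gives
\begin{equation}\label{Hf}
H_n/\mu_n-|D(v_n)|^2\to0\quad\text{in }L^1(\Om^T).
\end{equation}
We pass to a subsequence such that $(v_n,U_n)\to(v,U)$ a.e., $p_n\rightharpoonup p$, and
\[
H_n\rightharpoonup\mm,\qquad|D(v_n)|^2\rightharpoonup\ff\qquad\text{as measures.}
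\]
The gradients converge weakly in $L^1$, and the coefficients multiplying them converge a.e. Equi-integrability and Egorov's theorem therefore identify the limits of all fluxes and sinks. The nonnegative quadratic terms are lower semicontinuous, and (\ref{Hf}) gives $\ff\le C_T\mm$. Thus the limit is a generalized solution.

\medskip\noindent\textbf{A regularity criterion.}
Until further notice we consider an arbitrary generalized solution. The idea is as follows. If $U$ is close to a constant in a small cylinder, then the system is close to the Stokes system and two heat equations. The production terms are quadratic, so they do not enter this linearization. The main point is to control the set where $b$, and with it $\mu$, is large. This is done with the entropy $-F$.

Fix a centre $z$. We denote by $v_r$ and $U_r=(\om_r,b_r)$ the means over $Q_r=Q_r(z)$, and by $p_r(t)$ the mean of $p$ over $B_r$. We put
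\begin{gather*}
X(r)=\Big(\fint_{Q_r}\mu|U-U_r|^{8/5}\Big)^{5/8},\qquad W(r)=r\Big(\fint_{Q_r}|v|^{13/4}\Big)^{4/13},\\
A(r)=\Big(\fint_{Q_r}|v-v_r|^{13/4}\Big)^{4/13}+r\Big(\fint_{Q_r}|p-p_r(t)|^{13/9}\Big)^{9/13}.
\end{gather*}
By \emph{rescaled variables} we mean the parabolic change of variables taking $Q_r(z)$ onto $Q_1=Q_1(0)$, which leaves the values of $v$ and $U$ unchanged. The transporting velocity becomes $V=rv$ and the pressure becomes $P=r(p-p_r(t))$. The sinks $\om^2$ and $b\om$ are multiplied by $r^2$, and the masses of $\mm$ and $\ff$ by $r^{-3}$.

For the proof of (c), in Lemmas~\ref{lloc}--\ref{lreg} we also allow given forces in $L^\infty_tL^2_x$ on the right-hand sides of (\ref{ev}), (\ref{go}), (\ref{gb}), with the corresponding terms in (\ref{le}) and (\ref{ent}). The force in (\ref{ev}) is solenoidal, and $b$ is bounded where the forces do not vanish. In rescaled variables the forces are $O(r^{1/2})$ in $L^2(Q_1)$. The constants in these three lemmas depend only on the number $N$ below, the coefficients, the constants in (\ref{S1}) and in $\ff\le C\mm$, and the bounds just mentioned.

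\begin{lem}\label{lloc}
Let $b_r\le N$ and $X(r),W(r),r\le1$. Then the following holds in rescaled variables.
\begin{enumerate}
\item[(i)] $\mm(Q_{7/8})+\|v-v_r\|^2_{L^\infty_tL^2_x\cap L^2_tH^1_x(Q_{7/8})}\le C(A(r)+r^{1/2})^2$.
\item[(ii)] If $X(r)+r^{1/2}\le\delta\le1$ and $\mm(Q_{7/8})\le\delta$, then $Y=(U-U_r)/\delta$ satisfies
\[
\iint_{Q_{1/2}}\mu\Big(\frac{|\nabla Y|^2}{(1+|Y|)^{21/20}}+|\nabla Y|+|Y|^{97/60}\Big)\le C .
\]
\end{enumerate}
\end{lem}

\begin{proof}
On $\{b>2N\}$ we have $b\le2|b-b_r|$. Hence $\iint_{Q_1}\mu b^{8/5}\le C$, and (\ref{S2}) bounds $\mu$ in $L^{13/5}(Q_1)$ and $b\om+\om^2$ in $L^1(Q_1)$. The cut-off functions $\eta$ below vanish near the parabolic boundary of the indicated cylinder.

(i) Subtracting from (\ref{le}) the momentum equation multiplied by $v_r$, we obtain (\ref{le}) for $w=v-v_r$, with transporting velocity $V$. We test it by $\eta^2$, where $\eta$ is a cut-off in $Q_1$ equal to one on $Q_{7/8}$. After Young's inequality, part of the stress term is absorbed by $\nu_0\int\eta^2d\mm$. We get
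\[
\esssup_t\int\eta^2|w|^2+\int\eta^2d\mm\le C\iint_{Q_1}\big((\mu+|V|)|w|^2+|P||w|\big)+Cr^{1/2}\|w\|_{L^2(Q_1)} .
\]
Now we use H\"older's inequality with $\frac5{13}+\frac8{13}=\frac9{13}+\frac4{13}=1$, and Korn's inequality for $\eta w$.

(ii) Let $w$ be one of the components of $U-U_r$, and let $\gamma=\frac1{20}$. We define
\[
G(0)=G'(0)=0,\qquad G''(w)=\delta^\gamma(\delta+|w|)^{-1-\gamma}.
\]
Then $|G'|\le C$ and $c(|w|-\delta)\le G\le C|w|$. We test (\ref{ent}) by $\eta^2$, where $\eta$ is a cut-off in $Q_{7/8}$ equal to one on $Q_{3/4}$. The terms containing $\pt\eta$, $V$, the sinks, the forces and the measures are at most $C\delta$. With $\Phi=\iint\eta\mu|\nabla w|$ we therefore have
\[
\esssup_t\int\eta^2G+\iint\eta^2\mu G''|\nabla w|^2\le C(\delta+\Phi).
\]
On the other hand,
\[
\Phi^2\le\iint\eta^2\mu G''|\nabla w|^2\cdot\delta^{-\gamma}\iint_{Q_1}\mu(\delta+|w|)^{1+\gamma}\le C(\delta+\Phi)\delta .
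\]
Thus $\Phi\le C\delta$. This proves the two gradient bounds, even on $Q_{3/4}$, and also
\begin{equation}\label{mass}
\esssup_{-9/16<t<0}\int_{B_{3/4}}|Y|\le C .
\end{equation}
The function $\xi=(1+|w|/\delta)^{19/40}$ is bounded in $L^2_tH^1_x(Q_{3/4})$. Hence, with norms taken over $B_{3/4}$,
\[
\iint_{Q_{3/4}}(1+|w|/\delta)^{97/60}\le\int\|\xi\|_6^2\,\big\|1+|w|/\delta\big\|_1^{2/3}dt\le C .
\]
This gives the last bound on the set $\{b\le3N\}$, where $\mu$ is bounded.

For the large values of $b$ we use $G=F(U_r)+F'(U_r)(U-U_r)-F(U)$. It satisfies $0\le G\le C|U-U_r|$. Its inequality is obtained by adding multiples of (\ref{go}) and (\ref{gb}) to (\ref{ent}) for $-F$. By (\ref{S3}),
\[
\mu|\nabla G|\le C\mu|\nabla U|+C(\mu F)^{1/2}\Gamma_F^{1/2}\mathbf 1_{\{b>2N\}},
\qquad\iint_{Q_1\cap\{b>2N\}}\mu F\le C\delta^{8/5}.
\]
We test with the square of a cut-off in $Q_{3/4}$, absorb the term with $\Gamma_F^{1/2}$, and obtain $\iint_{Q_{1/2}}\Gamma_F\le C\delta$. Let $\chi(b)$ be smooth, equal to zero for $b\le2N$ and to one for $b\ge3N$. By (\ref{S3}), $\|u\chi\|^2_{L^2_tH^1_x(Q_{1/2})}\le C\delta$. We apply (\ref{S4}) on $B_{1/2}\cap\{b>3N\}$ and use (\ref{mass}). This gives
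\[
\iint_{Q_{1/2}\cap\{b>3N\}}\mu b^{97/60}\le C\delta\cdot\delta^{2/3}\le C\delta^{97/60}.
\]
Since $|U-U_r|\le Cb$ on this set, the proof is finished.
\end{proof}

The first part of the next lemma does not require $A(r)$ to be small. This will be important later.

\begin{lem}\label{ldec}
For every $N$ there are $\theta\in(0,2^{-12})$ and $\ep>0$ with the following property. If $b_r\le N$ and $X(r)+W(r)+r\le\ep$, then
\begin{equation}\label{decA}
A(\theta r)\le\tfrac14\theta^{1/4}\big(A(r)+r^{1/3}\big).
\end{equation}
If in addition $A(r)\le\ep$, then
\begin{equation}\label{decX}
X(\theta r)\le\tfrac14\theta^{1/4}\big(X(r)+A(r)+r^{1/3}\big).
\end{equation}
\end{lem}

\begin{proof}
Consider any sequence of solutions and cylinders satisfying the hypotheses with $\ep_j\to0$. We shall show that the upper limits of $A(\theta r_j)$ and $X(\theta r_j)$, divided by the respective brackets, are at most $C\theta^{8/13}$. Here $C$ is independent of $\theta$ and of the sequence. The lemma then follows by contradiction, once $\theta$ is so small that $C\theta^{8/13}<\frac14\theta^{1/4}$.

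We use rescaled variables and pass to subsequences freely. The means of $U_j$ converge, and $X(r_j)\to0$. Hence $\mu_j$ converges to a constant $\bar\mu$ in $L^{13/5}(Q_1)$; on $\{b_j>2N\}$ this follows from (\ref{S2}). Let $\bar a_i$ be the corresponding limits of $a_i$.

Let $\delta_j=A(r_j)+r_j^{1/3}$, $w_j=(v_j-v_{r_j})/\delta_j$ and $q_j=P_j/\delta_j$. By Lemma~\ref{lloc}(i), in $Q_{7/8}$ the functions $w_j$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\mu_j^{1/2}D(w_j)$ are bounded in $L^2$. Up to a solenoidal force tending to zero,
\[
\pt w_j-\divv(\bar a_0D(w_j))+\nabla q_j=\divv T_j,\qquad T_j=\nu_0(\mu_j-\bar\mu)D(w_j)-w_j\otimes V_j .
\]
Since $|\mu_j-\bar\mu|\le C|\mu_j-\bar\mu|^{1/2}\mu_j^{1/2}$ and $\frac5{26}+\frac12=\frac9{13}$, we have $T_j\to0$ in $L^{13/9}(Q_{7/8})$. By the Aubin--Lions lemma and the bound in $L^{10/3}$, $w_j\to w$ in $L^{13/4}(Q_{7/8})$.

The limit solves the Stokes system with constant viscosity and a pressure bounded in $L^{13/9}$. This pressure is harmonic in $x$, and $\curl w$ solves a heat equation. Interior estimates bound $\nabla w$ and $\Delta w$ in $L^\infty(Q_{1/2})$, and then $\pt w$ in $L^{13/9}_tL^\infty_x(Q_{1/2})$. So the oscillation of $w$ on $Q_\theta$ is at most $C\theta^{8/13}$.

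Next, $\Delta q_j=\divv\divv T_j$. By the Calder\'on--Zygmund inequality, $q_j=q_j'+q_j''$ in $Q_{7/8}$, where $q_j'\to0$ in $L^{13/9}$, while $q_j''$ is harmonic in $x$ and bounded in $L^{13/9}$. Hence
\[
\theta\Big(\fint_{Q_\theta}|q_j''-(q_j'')_\theta(t)|^{13/9}\Big)^{9/13}\le C\theta^{2-18/13}=C\theta^{8/13}.
\]
This proves the claim for $A$.

Now assume also that $A(r_j)\to0$, and let $\delta_j=X(r_j)+A(r_j)+r_j^{1/3}$. Then $\mm_j(Q_{7/8})\le C\delta_j^2$, so Lemma~\ref{lloc}(ii) applies to $Y_j=(U_j-U_{r_j})/\delta_j$. In the equations for $Y_j$ the measures, sinks, forces and convective fluxes tend to zero. Moreover, on $Q_{1/2}$,
\[
\Big(\iint|\mu_j-\bar\mu||\nabla Y_j|\Big)^2\le C\iint|\mu_j-\bar\mu|(1+|Y_j|)^{21/20}\le C\Big(\iint|\mu_j-\bar\mu|\Big)^{11/32}\to0 .
\]
The functions $Y_j$ are bounded in $L^1_tW^{1,1}_x$, and they have bounded variation in time with values in a negative Sobolev space. By \cite{Sim} they converge in $L^1(Q_{1/2})$. The components of the limit solve heat equations and are bounded in $L^{8/5}$, so their oscillation on $Q_\theta$ is at most $C\theta$. Since $\frac{97}{60}>\frac85$, the functions $\mu_j|Y_j|^{8/5}$ are equi-integrable. Therefore $\limsup X(\theta r_j)/\delta_j\le C\theta$.
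\end{proof}

\begin{lem}\label{lreg}
For every $N$ there is $\ep_*>0$ such that $z$ is regular whenever, for some $r$,
\begin{equation}\label{crit}
b_r<N,\qquad X(r)+A(r)+W(r)+r<\ep_* .
\end{equation}
If (\ref{crit}) holds with one $r$ at all points of an open set, then $(v,U)$ has there interior parabolic $C^{1/4}$ seminorm bounds depending only on $r$ and on the constants listed before Lemma~\ref{lloc}.
\end{lem}

\begin{proof}
Condition (\ref{crit}) is open with respect to the centre. Take $\theta,\ep$ from Lemma~\ref{ldec} with $N+1$ in place of $N$, and put $\mathcal E(\rho)=X(\rho)+A(\rho)+\rho^{1/3}$. Whenever that lemma applies at radius $\rho$,
\[
\mathcal E(\theta\rho)\le\theta^{1/4}\mathcal E(\rho),\qquad|b_{\theta\rho}-b_\rho|\le C\mathcal E(\rho),\qquad W(\theta\rho)\le\theta W(\rho)+C\rho\,\mathcal E(\rho).
\]
If $\ep_*$ is small, induction shows that it applies at all radii $\theta^jr$. So the mean oscillation of $(v,U)$ on $Q_\rho$ is at most $C(\rho/r)^{1/4}$, for all $\rho\le r$ and all centres satisfying (\ref{crit}). Campanato's theorem gives the assertion.
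\end{proof}

\medskip\noindent\textbf{The singular set.}
We now show that (\ref{crit}) holds at most points. Let $h=\ln\ln(3+b)$ and $\Psi=hv-a_3\nabla h$. This function is chosen because it is unbounded, while
\[
|\nabla h|^2+|a_3\nabla h|^2\le C\Gamma .
\]
In particular $\Psi\in L^2(\Om^T)$. By (\ref{ent}) for $G=-h$, the distribution $\pt h+\divv\Psi$ is bounded from below by an integrable function. Hence it is a Radon measure on $\Om\times(0,\infty)$. We put
\[
\nn=\mm+|\pt h+\divv\Psi|+\big(\Gamma+|\Psi|^2+|v|^{10/3}\big)\,dx\,dt,\qquad d(r)=r^{-3}\nn(Q_r^*(z)),
\]
and for $\sigma\ge0$
\[
Z_\sigma=\Big\{z:\ \limsup_{r\to0}r^{-\sigma}d(r)=\infty\Big\}.
\]
Vitali's covering lemma gives $\PP^{3+\sigma}(Z_\sigma)=0$.

Let $h_r$ be the mean of $h$ over $Q_r^*(z)$. Test $\pt h+\divv\Psi$ with a spatial bump function of integral one, supported in $B_r$ and constant on $B_{r/2}$. This shows that the corresponding weighted mean of $h$ oscillates in time by at most $C(d^{1/2}+d)$, where $d=d(r)$. Together with Poincar\'e's inequality we obtain
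\begin{equation}\label{poi}
\fint_{Q_r^*}|h-h_r|\le C(d^{1/2}+d),\qquad
\esssup_{|t'-t|<r^2}\fint_{B_{r/2}}h(\cdot,t')\le C(h_r+d^{1/2}+d).
\end{equation}

\begin{lem}\label{ldich}
Let $z\notin Z_0$. If $\limsup_{r\to0}h_r=\infty$, then $\essinf_{Q_r^*(z)}b\to\infty$. Otherwise $z$ is regular.
\end{lem}

\begin{proof}
Here constants may depend on $z$. Since $d(r)$ is bounded, $\fint_{Q_r^*}|v|^{10/3}\le Cr^{-2}$. Thus $V$ is $O(r^{2/5})$ in $L^{10/3}(Q_1^*)$, and in particular $W(r)\to0$. We shall use (\ref{ent}) for piecewise smooth, convex, nonincreasing functions. This is justified by mollifying them, and the measures $\mm,\ff$ do not appear in these inequalities.

Suppose first that $h_r\to\infty$ along a sequence, and fix $K$. By (\ref{poi}), the relative measure of $\{b<2K\}$ in $Q_r^*$ tends to zero along this sequence. We apply Lemma~\ref{ldg} from the appendix to $\psi=(1-b/(2K))_+$ on the rescaled cylinder $Q_r(z+(0,r^2/8))$. We take $a=a_3$ on $\{b<2K\}$ and $a=1$ elsewhere. The sink is $O(r^2)$ where $\psi>0$, so the hypotheses hold for small $r$ in the sequence. We obtain $b\ge K$ in a neighbourhood of $z$, as claimed.

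Suppose now that $h_r$ is bounded. We proceed in three steps.

\emph{Step 1: upper bounds.} By (\ref{poi}) there is $K$ such that, for all small $r$ and almost all times of $Q_r$, we have $b\le K$ on half of $B_r$. There $u\le CK$. By the Sobolev--Poincar\'e inequality, (\ref{S3}) and the bound on $d(r)$, the rescaled $u$ is bounded in $L^2_tL^6_x(Q_1)$. Let
\[
M(r)=1+\esssup_{t-r^2<t'<t}\fint_{B_r}b(\cdot,t'),
\]
which is finite for each $r$. Then (\ref{S4}) gives $\fint_{Q_r}\mu b^{97/60}\le CM(r)^{2/3}$. By (\ref{S2}) and (\ref{flux}), in rescaled variables
\[
\|b\|_{L^{9/5}(Q_1)}\le CM(r)^{10/27},\qquad\iint_{Q_1}\mu|\nabla b|\le CM(r)^{1/3}.
\]
We test (\ref{gb}) with a cut-off, drop the sink, and get $M(r/2)\le CM(r)^{1/2}$. Hence $M(r)$ stays bounded as $r\to0$, and
\begin{equation}\label{up}
b_r+\fint_{Q_r}\mu b^{97/60}\le C .
\end{equation}

\emph{Step 2: $X(r)\to0$.} Let $w$ be $\om$ or $b$, let $a$ be its diffusion coefficient, and put $i(r)=\essinf_{Q_r}w$. As $r$ decreases to zero, $i(r)$ increases to a finite limit $i_0$. We claim that the rescaled $w$ converges to $i_0$ in measure. If not, there are $\eta\in(0,1)$ and arbitrarily small $r$ for which $w\ge i_0+\eta$ on a subset of $Q_{r/2}$ of relative measure $\eta$. For $L>1$ we put
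\[
\psi=\ln_+\frac1{e^{-L}+(w-i(r))/\eta},\qquad 0\le\psi\le L\ \text{ in }Q_r .
\]
As a function of $w\ge i(r)$, $\psi$ is convex and nonincreasing, and $\psi''\ge(\psi')^2$. The sink is $O(r^2)$ where $w\le i_0+\eta$. So if $r$ is small, depending on $L$, then in rescaled variables
\[
\pt\psi+V\cdot\nabla\psi-\divv(a\nabla\psi)+a|\nabla\psi|^2\le1\quad\text{in }Q_1 .
\]
By (\ref{up}), $a$ is bounded in $L^{13/5}(Q_1)$. Let $\zeta(x)$ be a radially nonincreasing cut-off in $B_1$, equal to one on $B_{1/2}$. Testing by $\zeta^2$ and using Young's inequality we get, for a.a. $t_1<t_2$,
\begin{equation}\label{log}
\int\zeta^2\psi(t_2)+c\int_{t_1}^{t_2}\!\!\int\zeta^2|\nabla\psi|^2\le\int\zeta^2\psi(t_1)+C,
\end{equation}
with constants independent of $L$. In particular $\iint\zeta^2|\nabla\psi|^2\le CL$.

The times in $(-\frac14,-\frac\eta{16})$ at which $\psi$ vanishes on a fraction $\eta/2$ of $B_{1/2}$ have measure at least $\eta/16$. At one of them, say $t_1$, we have $\int\zeta^2|\nabla\psi|^2\le C_\eta L$. The weighted Poincar\'e inequality \cite{Mos} gives $\int\zeta^2\psi(t_1)\le C_\eta L^{1/2}$. By (\ref{log}), a bound of the same form holds at later times. Thus, with $\rho=\eta^{1/2}/4$,
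\[
|\{\psi>L/4\}\cap Q_\rho|\le C_\eta L^{-1/2}.
\]
We fix $L$ large, independently of $r$, and apply Lemma~\ref{ldg} to $\psi/L$ on $Q_\rho$. It gives $\psi\le L/2$ on $Q_{\rho/2}$. Hence $i_0\ge i(r)+\eta(e^{-L/2}-e^{-L})$, which is false for small $r$.

So the rescaled $U$ converges in measure to a constant. Together with (\ref{up}) this gives $X(r)\to0$.

\emph{Step 3.} Now (\ref{decA}) holds for all small $r$, with a fixed $N$. Iterating it we obtain $A(\theta^jr)\to0$. Thus (\ref{crit}) holds at some radius, and $z$ is regular.
\end{proof}

\begin{proof}[Proof of (b), for any generalized solution]
If $z\notin Z_\sigma$ with $\sigma>0$, then $z\notin Z_0$, and (\ref{poi}) gives $|h_{r/2}-h_r|\le Cr^{\sigma/2}$. So $h_r$ is bounded and $z$ is regular. Hence $\Sigma\subset Z_\sigma$ and $\PP^{3+\sigma}(\Sigma)=0$. By Lemma~\ref{ldich}, $b$ tends to infinity at every point of $\Sigma\setminus Z_0$.

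Near a regular point $v$ is bounded and $a_0D(v)\in L^2$. We mollify (\ref{ev}), multiply it by the mollified velocity, and pass to the limit. This gives (\ref{le}) with $a_0|D(v)|^2$ in place of $2\nu\ff+\nu_0\mm$. Since $\ff\ge|D(v)|^2$ and $\mm\ge\mu|D(v)|^2$, we conclude that
\begin{equation}\label{nodef}
\mm=\mu|D(v)|^2\quad\text{on }\big(\Om\times(0,\infty)\big)\setminus\Sigma .
\end{equation}
Thus (\ref{eb}) holds there.
\end{proof}

\medskip\noindent\textbf{Identification of the production term.}
We return to the approximating sequence.

\begin{proof}[Proof of (a)]
We have to show that $\ff=|D(v)|^2$. By (\ref{le}), for a.a. $t$,
\begin{equation}\label{en}
\tfrac12\|v(t)\|_2^2+(2\nu\ff+\nu_0\mm)(\Om\times[0,t])=\tfrac12\|v_0\|_2^2 .
\end{equation}
Since $v(t)\rightharpoonup v_0$ as $t\to0$, the measures do not charge $\{t=0\}$.

The functions $(\mu_n^{(n)})^{1/2}D(v_n)$ converge weakly in $L^2$ to $\mu^{1/2}D(v)$, and their squares converge to $\mm$. By (\ref{nodef}), the convergence is strong on compact subsets of the regular set. There $D(v_n)$ converges strongly too, so $\ff=|D(v)|^2$ on the regular set. It remains to prove that $\ff(\Sigma)=0$.

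Fix $K$. Let $g$ be smooth, concave and nondecreasing, with $g'=1$ on $(0,K]$ and $g=0$ on $[2K,\infty)$. Let the measure $\lambda$ be a limit of a subsequence of $g'(b_n)H_n$. From (\ref{chain}) with $G=-g$ we obtain
\begin{equation}\label{lam}
0\le\kappa_4\lambda\le\pt g(b)+\divv\big(g(b)v-a_3\nabla g(b)\big)+g'(b)b\om .
\end{equation}
The right-hand side vanishes on every open set where $b\ge2K$. By Lemma~\ref{ldich}, $\lambda(\Sigma\setminus Z_0)=0$.

Let $Z\subset Z_0$ be compact and let $\ep>0$. We cover $Z$ by finitely many small cylinders $Q^*_{r_i}$ with $\sum r_i^3<\ep$. Let $\varphi_i$ be standard cut-offs, equal to one on $Q^*_{r_i}$ and supported in $Q^*_{2r_i}$. Then $\varphi=\max_i\varphi_i$ satisfies
\[
\|\varphi\|_{L^1}+\|\pt\varphi\|_{L^1}+\|\nabla\varphi\|_{L^2}^2\le C\ep .
\]
In (\ref{lam}), $g(b)$ and $g'(b)b\om$ are bounded and the flux belongs to $L^2$. Testing by $\varphi$ gives $\lambda(Z)\le C_K(\ep+\ep^{1/2})$. Hence $\lambda(Z_0)=0$, and so $\lambda(\Sigma)=0$.

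By (\ref{S1}), $1/\mu\le Cg'(b)+CK^{\alpha-1}$. Together with (\ref{Hf}) this yields $\ff\le C\lambda+CK^{\alpha-1}\mm$ in $\Om^T$. Therefore
\[
\ff(\Sigma\cap\Om^T)\le CK^{\alpha-1}\mm(\Om^T),
\]
where $C$ is independent of $K$. We let $K\to\infty$.
\end{proof}

\medskip\noindent\textbf{Uniqueness and large times.}
Both remaining statements follow from Lemma~\ref{lreg}.

\begin{proof}[Proof of (c)]
Let $(\tilde v,\tilde U)\in\mathcal X(T)\subset C([0,T];H^2)$ be the regular solution. We extend both solutions to $t<0$ by their initial values. For $t<0$ we put $\ff=|D(v_0)|^2$ and $\mm=\mu|D(v_0)|^2$, and we define $p$ by
\[
\Delta p=\divv\divv(a_0D(v)-v\otimes v),\qquad\int_\Om p=0,
\]
which is also its equation for $t>0$. The relations of Definition~\ref{def} then hold across $t=0$, with forces supported in $\{t\le0\}$. Since the data belong to $H^2$, these forces are of the kind allowed in Lemma~\ref{lreg}.

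Let $t_1\in[0,T]$ be the largest time up to which the solutions agree, and suppose that $t_1<T$. For $t\le t_1$ the functions $v,U$ are uniformly continuous and $p\in L^\infty_tL^6_x$. Condition (\ref{crit}) involves only past times, so it holds at every point $(x,t_1)$ for small $r$. Hence the weak solution is continuous on $\Om\times[t_1,t_1+\tau]$ for some $\tau>0$. There it satisfies (\ref{ev})--(\ref{eb}), and $\nabla U\in L^2$ because $\Gamma\in L^1$.

We may now test the differences of the equations by the bounded functions $w=v-\tilde v$ and $Y=U-\tilde U$, as in the uniqueness proof in \cite{KK2}. The function $m=1+\|\nabla\tilde v\|_\infty^2+\|\nabla\tilde U\|_\infty^2$ is integrable in time. The differences of the production terms are bounded by $C(|\nabla w|^2+m^{1/2}|\nabla w|+m|Y|)$. Therefore
\begin{align*}
\frac d{dt}\|w\|_2^2+c\|\nabla w\|_2^2&\le Cm\big(\|w\|_2^2+\|Y\|_2^2\big),\\
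\frac d{dt}\|Y\|_2^2&\le C\|\nabla w\|_2^2+Cm\big(\|w\|_2^2+\|Y\|_2^2\big).
\end{align*}
We add a small multiple of the second inequality to the first. By Gr\"onwall's lemma the solutions agree beyond $t_1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of (d)]
We start from two decay estimates, which for regular solutions and $\alpha=0$ are in \cite{KK2}. We have $\mu\ge b^t_{\min}/\om^t_{\max}\ge c(1+t)^{1-1/\kappa_2}$. Hence (\ref{en}) and the inequalities of Korn and Poincar\'e give
\begin{equation}\label{vdec}
\|v(t)\|_2^2+\mm(\Om\times(t,\infty))\le C\exp(-ct^{2-1/\kappa_2}).
\end{equation}
Integrating (\ref{gb}) and using $\om\ge\om^t_{\min}$ and (\ref{vdec}), we get $\|b(t)\|_1\le C(1+t)^{-1/\kappa_2}$.

For $\nu=0$ the system has the scaling symmetry described in \cite{MiNa}, and the production term respects it. For large $\tau$ let $\ell=\tau^{1-1/(2\kappa_2)}$ and
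\[
(\hat v,\hat p,\hat\om,\hat b)(x,t)=\big(\tau^{1/(2\kappa_2)}v,\ \tau^{1/\kappa_2}p,\ \tau\om,\ \tau^{1/\kappa_2}b\big)(\ell x,\tau t).
\]
This is a solution with periods $L_i/\ell$, which tend to zero. For $t\in[\frac12,3]$ it satisfies (\ref{S1}), and therefore also $\hat\ff\le C\hat\mm$, uniformly in $\tau$. The spatial mean of $\hat b$ is bounded. By (\ref{vdec}), the kinetic energy and the mass of $\hat\mm$ per unit volume tend to zero.

We repeat the proof of Lemma~\ref{lest}, starting from (\ref{ent}) and applying (\ref{S4}) on unit balls. It bounds $\hat\Gamma$ and $\hat\mu\hat b^{97/60}$ in $L^1(B_1\times(\frac12,3))$. Consequently $\hat v\to0$ in $L^{10/3}$ and $\hat p\to0$ in $L^{13/9}$ on this cylinder. Moreover, $\hat U$ is precompact in $L^1$, and $\hat\mu|\hat U|^{8/5}$ is equi-integrable. Every limit of $\hat U$ is independent of $x$, is bounded by a fixed constant, and solves $\om'=-\kappa_2\om^2$, $b'=-b\om$.

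It follows that $\limsup_{\tau\to\infty}X(r)\le Cr$ and $A(r)+W(r)\to0$, uniformly for centres with $t\in[\frac34,\frac52]$. For a fixed small $r$ and all large $\tau$, condition (\ref{crit}) holds at all these centres. Thus there are no singular points at large times.

Lemma~\ref{lreg} also shows that the spatial oscillation of $\hat U(\cdot,1)$ is at most $C\ell^{-1/4}$. Let $\bar\om,\bar b$ be the spatial means and let $\beta=\frac14(1-\frac1{2\kappa_2})$. Then
\[
\om=\bar\om\,(1+O(t^{-\beta})),\qquad b=\bar b\,(1+O(t^{-\beta})).
\]
We integrate (\ref{eo}) and (\ref{eb}) over $\Om$. By (\ref{vdec}), the production terms are integrable against every power of $t$. Up to such terms, $(1/\bar\om)'=\kappa_2+O(t^{-\beta})$, so $\kappa_2t\bar\om=1+O(t^{-\beta})$. In the same sense $(\ln\bar b)'=-1/(\kappa_2t)+O(t^{-1-\beta})$. Hence $t^{1/\kappa_2}\bar b$ has a finite positive limit. The proof of Theorem~\ref{main} is complete.
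\end{proof}

\section{Appendix}

We used the following form of De Giorgi's lemma, in which the diffusion coefficient may be unbounded.

\begin{lem}\label{ldg}
Let $a\ge1/M$ and $\|a\|_{L^{13/5}(Q_1)}+\|V\|_{L^{13/5}(Q_1)}\le M$. Let $0\le\psi\le1$. Suppose that for every $k\in(0,1)$ the function $\psi_k=(\psi-k)_+$ satisfies
\[
\pt\psi_k^2+\divv(\psi_k^2V-a\nabla\psi_k^2)+2a|\nabla\psi_k|^2\le2\psi_k\quad\text{in }Q_1 .
\]
There is $\ep=\ep(M)>0$ such that $|\{\psi>\frac14\}|\le\ep$ implies $\psi\le\frac12$ a.e. in $Q_{1/2}$.
\end{lem}

\begin{proof}
Put $k_j=\frac12-2^{-j-2}$, $\rho_j=\frac12+2^{-j-1}$ and $E_j=\{\psi>k_j\}\cap Q_{\rho_j}$. Let $\eta_j$ be a cut-off in $Q_{\rho_j}$ equal to one on $Q_{\rho_{j+1}}$. Testing by $\eta_j^2$ we get
\[
\|\eta_j\psi_{k_j}\|^2_{L^\infty_tL^2_x\cap L^2_tH^1_x}\le C4^j\iint_{E_j}(1+a+|V|)\le C4^j|E_j|^{8/13}.
\]
This space embeds into $L^{10/3}$, and $\eta_j\psi_{k_j}\ge2^{-j-3}$ on $E_{j+1}$. Hence $|E_{j+1}|\le C^{j+1}|E_j|^{40/39}$. If $|E_0|$ is small enough, then $|E_j|\to0$.
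\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BG} D. Bian, B. Guo, Global existence of smooth solutions to three-dimensional turbulent flow equations, arXiv:1203.5566.

\bibitem{BoG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{BuM} M. Bul\'\i\v cek, J. M\'alek, Large data analysis for Kolmogorov's two-equation model of turbulence, arXiv:1611.01184.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CCS} K. Chueh, C. Conley, J. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, Indiana Univ. Math. J. 26 (1977), 373--392.

\bibitem{Con} L. Consiglieri, Partial regularity for the Navier--Stokes--Fourier system, arXiv:0910.4654.

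\bibitem{CFS} O. Cuvillier, F. Fanelli, E. Salguero, Well-posedness of the Kolmogorov two-equation model of turbulence in optimal Sobolev spaces, arXiv:2306.16014.

\bibitem{FG} F. Fanelli, R. Granero-Belinch\'on, Well-posedness and singularity formation for the Kolmogorov two-equation model of turbulence in 1-D, arXiv:2112.13454.

\bibitem{GO} M. G\'omez M\'armol, F. Orteg\'on Gallego, Existence of solution to nonlinear elliptic systems arising in turbulence modelling, Math. Models Methods Appl. Sci. 10 (2000), 247--260.

\bibitem{Kol} A. N. Kolmogorov, Equations of turbulent motion of an incompressible fluid, Izv. Akad. Nauk SSSR Ser. Fiz. 6 (1942), 56--58.

\bibitem{Kos} P. Kosewski, Local well-posedness of Kolmogorov's two-equation model of turbulence in fractional Sobolev spaces, arXiv:2212.11391.

\bibitem{KK1} P. Kosewski, A. Kubica, Local in time solution to Kolmogorov's two-equation model of turbulence, arXiv:1906.08020.

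\bibitem{KK2} P. Kosewski, A. Kubica, Global in time solution to Kolmogorov's two-equation model of turbulence with small initial data, arXiv:1911.07720.

\bibitem{LS} O. A. Ladyzhenskaya, G. A. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations, J. Math. Fluid Mech. 1 (1999), 356--387.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.

\bibitem{LM} R. Lewandowski, B. Mohammadi, Existence and positivity results for the $\varphi$--$\theta$ and a modified $k$--$\varepsilon$ two-equation turbulence models, Math. Models Methods Appl. Sci. 3 (1993), 195--215.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{Mat} J. Mathiaud, Local smooth solutions of the incompressible $k$--$\varepsilon$ model and the low turbulent diffusion limit, Commun. Math. Sci. 6 (2008), 361--383.

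\bibitem{MiNa} A. Mielke, J. Naumann, On the existence of global-in-time weak solutions and scaling laws for Kolmogorov's two-equation model for turbulence, arXiv:1801.02039.

\bibitem{Mos} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{Sim} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Spal} D. B. Spalding, Kolmogorov's two-equation model of turbulence, Proc. Roy. Soc. London A 434 (1991), 211--216.

\bibitem{Wil} D. C. Wilcox, Reassessment of the scale-determining equation for advanced turbulence models, AIAA J. 26 (1988), 1299--1310.

\bibitem{WilB} D. C. Wilcox, Turbulence Modeling for CFD, DCW Industries, 1993.

\end{thebibliography}

\end{document}
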